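\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\bl}{bl}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\CP{\mathbb{CP}}
\def\RP{\mathbb{RP}}
\def\cA{\mathcal{A}}
\def\cK{\mathcal{K}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\eps{\epsilon}
\def\w{\omega}

\begin{document}

\title{Connectedness of ball packings\\ and the topology of Lagrangian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the closed surfaces whose Lagrangian embeddings in closed symplectic $4$-manifolds with $b_2^+=1$ always leave connected spaces of ball packings in their complements: among the surfaces that embed, these are exactly $S^2$ and $\RP^2$. Connectedness was known in rational and ruled manifolds. We prove it whenever $b_2^+=1$, and also for ADE configurations and pinwheels. For each remaining surface we construct a Lagrangian embedding in a rational manifold whose complement contains non-isotopic balls of equal capacity. For every such surface except the Klein bottle we obtain infinitely many isotopy classes.
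\end{abstract}

\section{Introduction}

In \cite[Theorem 1.1]{BLW} Borman, Li and Wu showed that McDuff's connectedness of ball packings \cite{Mc98} survives the removal of a Lagrangian $S^2$ or $\RP^2$ from a rational or ruled symplectic $4$-manifold. Their theorem has one hypothesis on the manifold and one on the Lagrangian. In this paper we weaken the first to $b_2^+=1$, which is the range of the absolute theorem \cite{Mc98,LL01}. We then show that in this range no other surface can be admitted in the second.

Let $B(\lambda)=\{z\in\C^2:\pi|z|^2\le\lambda\}$. For $\bar\lambda=(\lambda_1,\dots,\lambda_k)$ we write $E_{\bar\lambda}(U)$ for the space of symplectic embeddings $\coprod_i B(\lambda_i)\to U$, and we count the empty space as connected.

\begin{thm}\label{t:conn}
Let $(M^4,\w)$ be a closed symplectic manifold with $b_2^+(M)=1$. Let $L\subset M$ be a finite disjoint union of Lagrangian spheres and Lagrangian $\RP^2$'s. Then $E_{\bar\lambda}(M\setminus L)$ is connected for every $\bar\lambda$.

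The same holds if the components of $L$ may also be ADE configurations of Lagrangian spheres, or pinwheels, by which we mean skeleta of symplectically embedded rational homology balls $B_{p,q}$.
\end{thm}

\noindent
This covers, for example, Enriques and Dolgachev surfaces, surfaces of general type with $p_g=0$, and their blow-ups. As in \cite{BLW}, a symplectic cut reduces the problem to the complement of a symplectic divisor, which we treat in Proposition~\ref{p:div}. For rational and ruled manifolds the necessary inflation in families is due to McDuff--Opshtein \cite[Section 1.2]{MO}, who expected it to extend to $b_2^+=1$; see also Wu \cite{Wu}. Without parameters, relative inflation for $b_2^+=1$ was carried out by Dorfmeister--Li--Wu \cite{DLW}.

An orientable Lagrangian of genus $g$ has zero area and square $2g-2$, so $b_2^+=1$ forces $g\le1$. The next theorem therefore deals with all the surfaces that are left.

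\begin{thm}\label{t:knot}
Let $\Sigma$ be the torus or a closed connected non-orientable surface with $\chi(\Sigma)\le0$. There are a symplectic rational manifold $M$, a Lagrangian $L\subset M$ diffeomorphic to $\Sigma$, and an open interval of capacities $\lambda$ for which the space $E_\lambda(M\setminus L)$ of embeddings of one ball is disconnected. If $\Sigma$ is not the Klein bottle, this space has infinitely many components.
\end{thm}

\begin{cor}\label{c:iff}
Let $\Sigma$ be a closed connected surface that admits a Lagrangian embedding in a closed symplectic $4$-manifold with $b_2^+=1$. The following are equivalent:
\begin{enumerate}[(1)]
\item for every such embedding, all spaces of ball packings of the complement are connected;
\item $\Sigma$ is $S^2$ or $\RP^2$.
\end{enumerate}
\end{cor}

The torus in Theorem~\ref{t:knot} can be taken to be a product of two circles in $S^2\times S^2$. The construction fits inside a polydisc, so it can be moved to the projective plane.

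\begin{thm}\label{t:CP2}
There are a Lagrangian torus $T\subset\CP^2$ and capacities $\lambda_1,\lambda_2$ such that $E_{(\lambda_1,\lambda_2)}(\CP^2\setminus T)$ has infinitely many components.
\end{thm}

Non-isotopic balls in open manifolds go back to the camel theorem \cite{EG,MT}. The result closest to Theorem~\ref{t:knot} that we know is due to Cant \cite{Ca}, who gives conditions under which a ball in $\R^{2n}$ cannot be moved far away in the complement of a compact set. This separates two isotopy classes. For cubes in place of balls, infinite families have been announced by Brendel--Mikhalkin--Schlenk \cite{BMS}. We tell balls apart by means of an exceptional sphere of minimal area in the blow-up, which turns out to have a well-defined homology class in the complement of $L$.

We also record a version of Cant's linking phenomenon in closed manifolds. It shows that there is no closed manifold in which the hypothesis on $L$ can be dropped.

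\begin{prop}\label{p:small}
Every closed symplectic $4$-manifold $M$ contains a Lagrangian torus $L$ such that $E_\lambda(M\setminus L)$ is disconnected for some $\lambda$.
\end{prop}

We leave two questions unsettled. We do not decide whether Theorem~\ref{t:conn} holds for $b_2^+>1$, where to our knowledge even the case $L=\emptyset$ is open. We also do not know whether a Klein bottle can give infinitely many components.

The paper is organized as follows. Section~\ref{s:conn} proves Theorem~\ref{t:conn}. Section~\ref{s:exc} studies exceptional spheres in the complement of a Lagrangian with $\chi\le0$ and extracts an invariant of packings. In Section~\ref{s:ex} we compute this invariant and prove Theorems~\ref{t:knot} and~\ref{t:CP2}. Section~\ref{s:small} proves Proposition~\ref{p:small}.

\section{Connectedness of ball packings}\label{s:conn}

Recall that a packing extends to slightly larger balls. Two packings of $U$ lie in the same component exactly when they differ by a compactly supported Hamiltonian isotopy of $U$.

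We normalize $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and put $x=\log(\pi|z|^2)$ on $\C^2\setminus0$. Then $\w_{std}=dd^ce^x$, and $dd^cx$ is the pull-back of the Fubini--Study form of area $1$ on $\CP^1$. The form $dd^cv(x)$ is K\"ahler whenever $v',v''>0$.

\subsection{Taming classes along a path}

Let $(X^4,\w)$ be closed with $b_2^+=1$ and canonical class $K$, and set $d(A)=A^2-K\cdot A$. Both $d(A)$ and $b_1=b_1(X)$ are even. Let $\cP$ be the component of $\{a^2>0\}$ containing $[\w]$. By the light cone lemma, a class in $\cP$ pairs positively with every nonzero class in $\overline{\cP}$. For an almost complex structure $J$, let $\cK(J)\subset H^2(X;\R)$ be the open convex cone of classes of closed forms taming $J$. We use two known facts.

\begin{enumerate}
\item[(T)] Suppose that $A\in H_2(X;\Z)$ satisfies $d(A)>b_1$ and $\w(K-A)<0$, and pairs non-negatively with all exceptional classes. Choose $(d(A)-b_1)/2$ points, and $b_1$ loops forming a basis of $H_1(X;\Z)/\text{torsion}$. Then for every compatible $J$, the class $A$ is represented by a positive integral combination of $J$-holomorphic curves whose support meets all these points and loops.

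\item[(I)] If $J$ is compatible with $\w$ and $C$ is a connected embedded $J$-holomorphic curve with $C^2\ge0$, then $[\w]+s\PD(C)\in\cK(J)$ for all $s\ge0$.
\end{enumerate}

\noindent
For generic data, (T) is Taubes' theorem \cite{Ta} combined with the wall crossing formula; see \cite[Lemma 2.3, Theorem 2.9, Lemma 3.3]{LL01}. Gromov compactness then gives it for all data. Fact (I) is McDuff's tame inflation \cite{Mc01}; see \cite[Lemma 1.1]{CPP}.

The following lemma is a one-parameter version of a dimension count of Biran \cite{Bi99} and Dorfmeister--Li--Wu \cite{DLW}.

\begin{lem}\label{l:path}
Let $J_t$, $t\in[0,1]$, be a path of compatible almost complex structures on $(X,\w)$, and let $D_1,\dots,D_m$ be connected embedded curves that are holomorphic for every $J_t$. Let $V\subset X\setminus\bigcup D_l$ be a connected open set such that $H_1(V)\to H_1(X)$ is onto and every irreducible $J_t$-curve other than the $D_l$ meets $V$. Given $a\in\cK(J_0)$, we can perturb the path over $(0,1)\times V$, among compatible structures, so that $a\in\cK(J_t)$ for all $0<t<1$.
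\end{lem}

\begin{proof}
Choose finitely many rational classes $a_j\in\cK(J_0)$ whose convex hull contains $a$ in its interior. An open convex set is the interior of its closure, so it is enough to arrange that $a_j\in\overline{\cK(J_t)}$. By (I), it suffices to represent a positive multiple $A$ of $\PD(a_j)$ by a connected embedded $J_t$-curve for each $t\in(0,1)$.

The class $a_j$ lies in $\cP$. It is positive on the $D_l$ and on all exceptional classes, since these have $J_0$-holomorphic representatives, possibly reducible. Take the multiple $A$ so large that
$$
d(A)>b_1,\qquad A-K\in\cP,\qquad (A-K)\cdot D_l>0\ \text{ for all }l.
$$
Then (T) applies. Choose its points and loops to be disjoint and contained in $V$. Together they impose $d(A)$ real conditions.

By adjunction, a simple curve $C$ has index $\ind C=d(C)-2\delta(C)$, where $\delta(C)\ge0$ vanishes exactly when $C$ is embedded. Apply the standard transversality theory for simple curves \cite[Chapter 3]{MS}, with perturbations in $(0,1)\times V$. For a generic path, a simple $J_t$-curve meeting $V$ has index at least $-1$. Moreover, distinct such curves $C_1,\dots,C_r$ that together meet all the constraints have total index at least $d(A)-1$. By parity these bounds improve to
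\begin{equation}\label{e:index}
\ind C_i\ge0,\qquad \sum_i\ind C_i\ge d(A).
\end{equation}
We choose the path generic for all $j$ at once.

Fix $t\in(0,1)$. Write the cycle given by (T) as $B+G$, where $B=C_1+\dots+C_r$ is the sum, without multiplicities, of its components other than the $D_l$. Thus $G$ is a non-negative combination of the $C_i$ and the $D_l$. The constraints miss the $D_l$, so \eqref{e:index} holds.

We claim that $A+B-K$ is positive on every $C_i$ and every $D_l$. For $D_l$ this holds because $B\cdot D_l\ge0$. If $C_i^2\ge0$, then $B\cdot C_i\ge0$, and $(A-K)\cdot C_i>0$ by the light cone lemma. If $C_i^2<0$, then $\ind C_i\ge0$ and adjunction force $C_i$ to be an exceptional sphere. In that case $B\cdot C_i\ge-1$, $-K\cdot C_i=1$ and $A\cdot C_i>0$. This proves the claim.

Since $d(A)-d(B)=(A+B-K)\cdot G$, we have
$$
d(A)-\sum_i\ind C_i=(A+B-K)\cdot G+2\sum_{i<i'}C_i\cdot C_{i'}+2\sum_i\delta(C_i).
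$$
The left side is non-positive by \eqref{e:index}. Hence $G=0$, and the $C_i$ are embedded and disjoint. Now $C_i^2=A\cdot C_i>0$ for each $i$, and the light cone lemma gives $r=1$.
\end{proof}

We also need to put taming forms in normal form near a submanifold.

\begin{lem}\label{l:cutoff}
Let $\sigma$ be a closed form taming $J$, and let $S$ be a closed submanifold. Let $\sigma'$ be a closed form taming $J$ near $S$, with the same pull-back to $S$ as $\sigma$. Then some form cohomologous to $\sigma$ tames $J$, equals $\sigma'$ near $S$, and equals $\sigma$ outside a prescribed neighborhood of $S$.
\end{lem}

\begin{proof}
Let $r$ be the distance to $S$. The radial homotopy in a tubular neighborhood gives $\sigma-\sigma'=d\beta$ with $|\beta|=O(r)$. For any $\eta>0$ there is a function $\zeta(r)$ with values in $[0,1]$ that vanishes near $0$, equals $1$ for $r\ge\eta$, and satisfies $|r\zeta'|\le\eta$. The form
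$$
\sigma'+d(\zeta\beta)=(1-\zeta)\sigma'+\zeta\sigma+d\zeta\wedge\beta
$$
tames $J$ for small $\eta$, because its last term is $O(\eta)$.
\end{proof}

\subsection{In the complement of a symplectic divisor}

By a \emph{divisor} we mean a finite union of closed embedded symplectic surfaces which near each intersection point is given by $\{z_1z_2=0\}$ in a Darboux chart. There is no condition on genera or self-intersections. The proof below uses the blow-down of taming forms, an idea of McDuff--Polterovich \cite{MP}.

\begin{prop}\label{p:div}
Let $(W^4,\w)$ be closed and connected with $b_2^+(W)=1$, and let $Z\subset W$ be a divisor. Then $E_{\bar\lambda}(W\setminus Z)$ is connected for every $\bar\lambda$.
\end{prop}

\begin{proof}
Let $\phi_0,\phi_1$ be two packings, and choose $\lambda_i<\mu_i<\nu_i$ so that both extend to $\coprod B(\nu_i)$. Since $W\setminus Z$ is connected, a Hamiltonian isotopy makes $\phi_0$ and $\phi_1$ agree on $\coprod B(\delta)$ for some small $\delta$. Call the common restriction $\phi$.

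\smallskip\noindent\emph{Step 1: blowing up.}
Choose a path $J_t$ of $\w$-compatible structures for which the components of $Z$ are holomorphic. We require every $J_t$ to be standard on the image of $\phi$, and $J_j$ to be standard on $\phi_j(\coprod B(\nu_i))$ for $j=0,1$. Let $\bl\colon X\to W$ be the complex blow-up at the centers of the balls, with exceptional curves $E_i$. The $J_t$ lift to $X$.

For $0<\mu<\nu$, the blow-up of $B(\nu)$ has a K\"ahler form that is standard near the boundary and gives area $\mu$ to the exceptional curve. Using such forms in the balls $B(\delta)$, we get a symplectic form on $X$ compatible with all $J_t$. Using them in the balls $B(\nu_i)$, we see that
$$
a=\bl^*[\w]-\sum_i\mu_i\PD(E_i)\in\cK(J_0)\cap\cK(J_1).
$$
Apply Lemma~\ref{l:path} to the components of $Z\cup\bigcup E_i$, with $V=W\setminus\big(Z\cup\phi(\coprod B(\delta))\big)$. Its hypotheses hold because the only closed curve in a blown-up standard ball is the exceptional one. We may therefore assume that $a\in\cK(J_t)$ for all $t\in[0,1]$.

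\smallskip\noindent\emph{Step 2: blowing down.}
For large $R$ define $\iota_R\colon\coprod B(\lambda_i)\to W\setminus Z$ by $\iota_R(z)=\phi(z/R)$. Let $\cS_{t,R}$ be the convex set of closed forms $\Omega$ on $W$ such that
$$
[\Omega]=[\w],\qquad \Omega\text{ tames }J_t,\qquad \iota_R^*\Omega=\w_{std},
$$
and $\Omega=\w$ near the double points of $Z$. We claim that each $t_0$ has a neighborhood $I$ such that $\bigcap_{t\in I}\cS_{t,R}\ne\emptyset$ for all large $R$.

Take a form $\sigma$ in the class $a$ taming $J_{t_0}$. Let $q$ be the holomorphic projection of a neighborhood of $E_i$ onto $E_i$. By Lemma~\ref{l:cutoff} we may assume that $\sigma=\w$ near the double points, and that near $E_i$ it equals the K\"ahler form $q^*(\sigma|_{E_i})+\bl^*\w_{std}$. Let $I$ be the open set of $t$ for which $\sigma$ tames $J_t$.

Work in the $i$-th ball and drop the index. The form $\sigma|_E$ differs from $\mu$ times the Fubini--Study form by $dd^c$ of a function. So on a small punctured ball $\{x\le x_0\}$ we have
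$$
\sigma=dd^cu,\qquad |u-\mu x|\le C
$$
for some constant $C$. The image of $\iota_R$ is $\{x\le x_R\}$, where $x_R=\log(\lambda/R^2)$. Choose $v(x)$ with
$$
v'=R^2e^x\ \text{ for }x\le x_R,\qquad v''>0,\qquad v'<\tfrac12(\lambda+\mu),\qquad v(x_R)=\mu x_R+C+2.
$$
This is possible because $v'(x_R)=\lambda$. Then $v-u\ge2$ on $\{x\le x_R\}$. On $\{x=x_0\}$ we have
$$
v-u\le 2C+2-\tfrac12(\mu-\lambda)(x_0-x_R)\le-2
$$
once $R$ is large.

Let $\vartheta$ be a smooth convex function equal to $|\cdot|$ outside $[-1,1]$. The regularized maximum $\frac12\big(u+v+\vartheta(u-v)\big)$ is strictly plurisubharmonic. Its $dd^c$ equals $\sigma$ near $\{x=x_0\}$ and $R^2\w_{std}$ on $\{x\le x_R\}$. Replacing $\sigma$ by this form in each ball gives a smooth form $\Omega$ on $W$. It is cohomologous to $\w$ off the balls, hence on $W$. It tames $J_t$ for $t\in I$, since all $J_t$ are standard where the change was made. This proves the claim.

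Cover $[0,1]$ by finitely many such sets $I$. Fix one $R$ that works for all of them, and one form for each $I$.

\smallskip\noindent\emph{Step 3: the ends of the path.}
For $j=0,1$ let $\theta_j$ be a diffeomorphism supported in the interior of $\phi_j(\coprod B(\nu_i))$, which in these coordinates preserves the rays from the origin, commutes with $U(2)$, and equals $z\mapsto z/R$ on $B(\lambda_i)$. Then $\theta_j\circ\phi_j=\iota_R$. The form $\Omega_j=(\theta_j)_*\w$ is K\"ahler on the balls, so it lies in $\cS_{t,R}$ for $t$ near $j$. Moreover $\Omega_j-\w=d\beta_j$, where $\beta_j$ is supported in the balls and is a function of $x$ times $d^cx$.

For each form $\Omega$ fixed in Step 2, choose a primitive of $\Omega-\w$ vanishing near the double points. A partition of unity in $t$ now gives a smooth path
$$
\Omega_t=\w+d\beta_t\in\cS_{t,R},
$$
with the above values of $\Omega_j$ and $\beta_j$ at the ends, and with $\beta_t=0$ near the double points.

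\smallskip\noindent\emph{Step 4: Moser's argument.}
The forms $\Omega_{s,t}=\w+s\,d\beta_t$, $s\in[0,1]$, tame $J_t$. Hence they are symplectic and positive on $Z$. Choose a smooth family of functions $h_{s,t}$, vanishing on $Z$ and near its double points, such that $\beta_t+dh_{s,t}$ vanishes on the $\Omega_{s,t}$-orthogonal complement of $TZ$. This only prescribes the normal derivative of $h_{s,t}$. We can take $h_{s,0}=h_{s,1}=0$, since $\beta_0$ and $\beta_1$ vanish near $Z$.

The vector field $\Omega_{s,t}$-dual to $-(\beta_t+dh_{s,t})$ is tangent to $Z$ and vanishes near the double points. Integrating it over $s\in[0,1]$ gives diffeomorphisms $f_t$ with $f_t^*\Omega_t=\w$ and $f_t(Z)=Z$. Thus $f_t^{-1}\circ\iota_R$ is a path in $E_{\bar\lambda}(W\setminus Z)$.

For $t=j\in\{0,1\}$ the vector field is supported in the balls, where it is radial and $U(2)$-invariant. So $\theta_j^{-1}f_j$ is a symplectomorphism that preserves rays and commutes with $U(2)$. Since it preserves volume, it is the identity. Therefore $f_j^{-1}\circ\iota_R=\phi_j$.
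\end{proof}

\subsection{In the complement of a Lagrangian skeleton}

\subsubsection{Cutting and resolving}

A Liouville subdomain $N\subset M$ is a compact domain, possibly disconnected, with a primitive of $\w$ whose Liouville field points outward along $\partial N$. Its skeleton is the intersection of the images of $N$ under the negative Liouville flow.

\begin{thm}\label{t:skel}
Let $(M^4,\w)$ be closed, and let $L$ be the skeleton of a Liouville subdomain $N\subset M$ with $b_2^+(M)-b_2^+(N)\le1$. Suppose that each component of $\partial N$ is a rational homology sphere whose contact structure has a contact form with periodic Reeb flow. Then $E_{\bar\lambda}(M\setminus L)$ is connected for every $\bar\lambda$.
\end{thm}

\begin{proof}
Put $Y=\partial N$. Scale the contact form $\alpha$ on each component so that its Reeb flow is an effective $\R/\Z$-action. The Liouville flow identifies a punctured neighborhood of $L$ with $\big((0,r_0)\times Y,d(r\alpha)\big)$. Given two packings of $M\setminus L$, choose $c$ so small that both miss $N_c=L\cup\{r\le c\}$.

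Perform the symplectic cut \cite{Le} along $\{r=c\}$ and keep the outer piece. It is a closed symplectic orbifold, the union of $M\setminus N_c$ and $Z_0=Y/S^1$. Its singular points correspond to the finitely many exceptional orbits. By the equivariant Darboux theorem, each is modeled on an isolated toric singularity $\C^2/\Z_m$ in which $Z_0$ is a coordinate axis.

Resolve each singular point by cutting the corner of its moment wedge along the Hirzebruch--Jung edges. Make these cuts so small that they miss both packings. We obtain a closed symplectic manifold $W$ with a divisor $Z$, made of the proper transform of $Z_0$ and the resolution chains. The complement $W\setminus Z$ is symplectomorphic to an open subset of $M\setminus N_c$ containing both packings.

The intersection form of a neighborhood of $Z$ is negative definite. Indeed, the chains are negative definite and orthogonal to the rational total transforms of the components of $Z_0$. These transforms are mutually orthogonal, and the one coming from a component $Y'$ of $Y$ has square $-\int_{Y'}\alpha\wedge d\alpha<0$.

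Thus $W$ is obtained from $M$ by replacing $N$ with a negative definite piece along rational homology spheres. Hence $b_2^+(W)=b_2^+(M)-b_2^+(N)\le1$. Every component of $W$ is symplectic, so $W$ is connected and $b_2^+(W)=1$. Proposition~\ref{p:div} joins the two packings in $W\setminus Z\subset M\setminus L$.
\end{proof}

\subsubsection{Proving Theorem \ref{t:conn}}

\begin{proof}[Proof of Theorem~\ref{t:conn}]
Each component of $L$ is the skeleton of arbitrarily small Liouville neighborhoods of one of the following kinds: a disc cotangent bundle of $S^2$ or $\RP^2$, an ADE plumbing of disc cotangent bundles of $S^2$, or $B_{p,q}$. These are Milnor fibers of quotient singularities. So their contact boundaries are quotients of the standard $S^3$ by finite subgroups of $U(2)$ acting freely, and the Hopf flow descends to a periodic Reeb flow. Apply Theorem~\ref{t:skel} to a disjoint union of such neighborhoods.
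\end{proof}

\section{Exceptional spheres in a Lagrangian complement}\label{s:exc}

In this section $L$ is a closed connected Lagrangian with $\chi(L)\le0$, orientable or not. The \emph{periods} of a pair $(X,L)$ are the values of the symplectic form on $H_2(X,L;\Z)$.

\subsection{Spheres of minimal area}

A holomorphic curve of small area cannot break along a Lagrangian without contractible geodesics, so stretching the neck pushes it off that Lagrangian. This principle underlies the unlinking theorems of Dimitroglou Rizell--Evans \cite{DRE}; see also \cite{CDR}. We prove the version we need by a direct estimate, which treats flat and hyperbolic surfaces together.

\begin{prop}\label{p:exc}
Let $(X^4,\w)$ be closed, and suppose that the periods of $(X,L)$ lie in $\eps\Z$ with $\eps>0$. Let $C_0,C_1\subset X\setminus L$ be embedded symplectic spheres of square $-1$ and area $\eps$. If they are homologous in $X$, then they are homologous in $X\setminus L$.
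\end{prop}

\begin{proof}
Give $L$ a metric of non-positive curvature. Scale it so that the unit disc cotangent bundle $N$ embeds as a Weinstein neighborhood disjoint from $C_0\cup C_1$. Write $N\setminus L=(0,1]\times Y$ with $\w=d(r\alpha)$. The Reeb field $R_\alpha$ generates the geodesic flow. Fix a $d\alpha$-compatible complex structure $j$ on $\xi=\ker\alpha$, and give $Y$ the metric $\alpha^2+d\alpha(\cdot,j\cdot)$.

For $\Lambda>0$ let $s=s(r)$ be an increasing diffeomorphism $[\frac12,1]\to[0,\Lambda]$ equal to $r-\frac12$ near $r=\frac12$. Define a compatible structure $J^\Lambda$ on $N$ by
$$
J^\Lambda\partial_s=R_\alpha,\qquad J^\Lambda|_\xi=j\qquad\text{on }\{r\ge\tfrac12\},
$$
and by an extension to $\{r\le\frac12\}$ that does not depend on $\Lambda$.

\smallskip\noindent\emph{Claim.} If $\Lambda$ is large enough and $J$ is any compatible structure extending $J^\Lambda$, then no embedded $J$-sphere of area $\eps$ meets $L$.

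\smallskip
Granting the claim, choose a path $J_t$ of such structures for which $C_0$ is $J_0$-holomorphic and $C_1$ is $J_1$-holomorphic. The class $[C_0]$ has minimal positive area, so it admits no bubbling and no multiple covers. A $J_t$-sphere in this class is embedded by adjunction, unique by positivity of intersections, and regular by automatic transversality \cite{Mc90}. So these spheres exist for all $t$ and form an isotopy from $C_0$ to $C_1$. By the claim, the isotopy avoids $L$.

\smallskip
To prove the claim, suppose that such a sphere $C$ meets $L$. A regular value $s\in(0,\Lambda)$ of $s|_C$ cuts $C$ into an inner part, lying in $N$, and an outer part. Let $\Gamma_s$ be the oriented boundary of the inner part. Since $\alpha\circ J=ds$, the form $\alpha$ is positive on $\Gamma_s$. Put $m(s)=\int_{\Gamma_s}\alpha$. The inner part has area $r(s)m(s)$. By monotonicity in $\{r\le\frac12\}$, this area is at least a constant $c>0$ independent of $\Lambda$ and $J$. Hence
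\begin{equation}\label{e:m}
c\le m(s)\le2\eps.
\end{equation}

\emph{The loops of $\Gamma_s$ project to contractible loops in $L$.} Let $P$ be a component of the outer part. Joining its boundary to $L$ by radial annuli gives a cycle of $(X,L)$ with area
$$
\int_P\w+r(s)\int_{\Gamma_s\cap P}\alpha>0.
$$
These areas lie in $\eps\Z$ and add up to $\eps$, so there is exactly one $P$. Since $C$ is a sphere, the inner part is a union of discs. Their projections contract the loops in $L$.

\emph{Such loops are uniformly far from being Reeb orbits.} Parametrize a component $\gamma$ of $\Gamma_s$ by $[0,l]$ so that $\dot\gamma=R_\alpha+w$ with $w\in\xi$. Here $l\le2\eps$. We show that
\begin{equation}\label{e:w}
\int_0^l|w|\ge\kappa l
\end{equation}
for a constant $\kappa\in(0,1]$ depending only on the metric, $j$ and $\eps$.

We may assume $\int|w|\le l$, so that $\gamma$ has length at most $4\eps$. It lifts to a closed loop in the unit tangent bundle $\widetilde Y$ of the universal cover $\widetilde L$. After a deck transformation, this loop lies in a fixed compact set. Fix $o\in\widetilde L$, and define $\Phi\colon\widetilde Y\to\R$ by
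$$
\Phi(v)=d\big(\tfrac12\operatorname{dist}(o,\cdot)^2\big)(v).
$$
In non-positive curvature the Hessian of $\frac12\operatorname{dist}(o,\cdot)^2$ is at least $1$, so $d\Phi(R_\alpha)\ge1$. Choose $\kappa$ with $|d\Phi|\le\kappa^{-1}$ on the compact set. Then $0=\int_\gamma d\Phi\ge l-\kappa^{-1}\int|w|$, which is \eqref{e:w}.

\emph{The neck is short.} By \eqref{e:w} and Cauchy--Schwarz on each component,
$$
\int_{\Gamma_s}|w|^2\,\alpha\ge\kappa^2m(s)\ge\kappa^2c.
$$
Along $\Gamma_s$ the plane $TC$ has the oriented basis $(\partial_s-jw,\ R_\alpha+w)$. So $d\alpha=|w|^2\,ds\wedge\alpha$ on $TC$ there, while $d\alpha\ge0$ on $TC$ throughout the neck. For regular values $s_1<s_2$, Stokes' theorem and the coarea formula give
$$
2\eps\ge m(s_2)-m(s_1)=\int_{C\cap\{s_1\le s\le s_2\}}d\alpha\ \ge\ \kappa^2c\,(s_2-s_1).
$$
Therefore $\Lambda\le2\eps/(\kappa^2c)$, which proves the claim.
\end{proof}

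\subsection{An invariant of packings}

Let $(M^4,\w)$ be closed, and suppose that the periods of $(M,L)$ lie in $\eps\Z$. Fix $\bar\lambda=(\lambda_1,\dots,\lambda_k)$ and numbers $\mu_i\in\eps\Z$ with $0<\mu_i<\lambda_i$.

\begin{defn}
An embedded symplectic sphere $F\subset M\setminus L$ \emph{threads} a packing $\phi\in E_{\bar\lambda}(M\setminus L)$ if $\phi^{-1}(F)$ meets each ball exactly in the disc $\{z_1=0\}$, and
$$
F^2=k-1,\qquad \w(F)=\eps+\sum_i\mu_i.
$$
\end{defn}

\begin{lem}\label{l:inv}
Let $F_0$ and $F_1$ be homologous in $M$, and let them thread $\phi_0$ and $\phi_1$. If $\phi_0$ and $\phi_1$ lie in the same component of $E_{\bar\lambda}(M\setminus L)$, then $F_0$ and $F_1$ are homologous in $M\setminus L$. In particular $F_0\cdot\Delta=F_1\cdot\Delta$ for every $\Delta\in H_2(M,L;\Z)$.
\end{lem}

\begin{proof}
After a Hamiltonian isotopy of $M\setminus L$ we may assume that $\phi_0=\phi_1$. Form the blow-up $X$ by removing the open balls $\phi_0(\Int B(\mu_i))$ and collapsing the Hopf circles in their boundaries. Since $H_2(X,L)=H_2(M,L)\oplus\bigoplus_i\Z E_i$, the periods of $(X,L)$ lie in $\eps\Z$.

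The proper transforms $C_j$ of the $F_j$ are homologous symplectic spheres of square $-1$ and area $\eps$. By Proposition~\ref{p:exc} they are homologous in $X\setminus L$. A radial blow-down map $X\setminus L\to M\setminus L$, equal to the identity outside the balls $\phi_0(B(\lambda_i))$, carries $C_j$ onto $F_j$ with degree one.
\end{proof}

\section{Knotted balls in rational manifolds}\label{s:ex}

\subsection{Lagrangian suspensions in $S^2\times S^2$}

Let $S$ be a sphere of area $16$ with poles $z_\pm$. Off the poles use coordinates $(t,p)\in\R/\Z\times(-8,8)$, in which the area form is $dp\wedge dt$. Let $S'\subset\R^3$ be the unit sphere, with the round area form $\sigma$ scaled to total area $3$. Put $M_0=S\times S'$.

Let $\rho_s$ be the rotation of $S'$ through the angle $2\pi s$ about the $y_1$-axis. Its generator is $\sigma$-dual to $dh$, where $h=\frac32y_1$ for the appropriate direction of rotation. It fixes $y_\infty=(1,0,0)$. For a circle $c\subset S'$ and a function $g\colon\R\to\R$ with $|g'|\le2$, consider the map
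\begin{equation}\label{e:susp}
\R\times c\to M_0,\qquad (t,y)\mapsto\big(t,\ g'(t)h(y),\ \rho_{g(t)}(y)\big).
\end{equation}
It pulls the symplectic form back to $g'\,dh\wedge dt+g'\,dt\wedge dh=0$. So it is a Lagrangian immersion, and its image $L(g,c)$ lies over $\{|p|\le3\}$.

Let $D_\pm\subset S$ be the open polar caps $\{\pm p>5\}$, which have area $3$. For $\lambda<3$ the polydisc $D_\pm\times(S'\setminus y_\infty)$ contains a standard ball
$$
\phi_\pm\colon B(\lambda)\to M_0\setminus L(g,c).
$$
The sphere $F_\pm=\{z_\pm\}\times S'$ has square $0$ and area $3$, and $\phi_\pm^{-1}(F_\pm)=\{z_1=0\}$.

In each example below the periods are rational and include $3$ and $16$. So they form a group $\eps\Z$ with $1/\eps$ a positive integer. Taking $\mu=3-\eps$, we see that $F_\pm$ threads $\phi_\pm$ for every
\begin{equation}\label{e:range}
3-\eps<\lambda<3.
\end{equation}

\subsection{Proof of Theorem \ref{t:knot}}

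\subsubsection{The Klein bottle}

Take $c=\{y_3=0\}$ and $g(t)=t/2$. The map \eqref{e:susp} is invariant under $(t,y)\mapsto(t+1,\rho_{-1/2}(y))$, and $\rho_{-1/2}$ acts on $c$ as a reflection. So $L=L(g,c)$ is an embedded Klein bottle, of the kind studied in \cite{Ev}.

The loop $y=y_\infty$ generates $H_1(L;\Q)$. It bounds the disc $\Delta\subset S\times\{y_\infty\}$ given by $p\ge\frac34$, which has rational area. Hence the periods are rational. Since $F_+\cdot\Delta=1$ and $F_-\cdot\Delta=0$, Lemma~\ref{l:inv} shows that $\phi_+$ and $\phi_-$ lie in different components for $\lambda$ as in \eqref{e:range}.

\subsubsection{The torus}\label{s:torus}

The idea is to separate two strands of the torus in the fiber direction, and then to wind one of them around the ball. Moves of this type appear in symplectic folding and in \cite{HO}.

The circles $c_\pm=\{y_3=\pm\frac13\}$ are disjoint, bound caps of area $1$, and are exchanged by $\rho_{1/2}$. Choose $g$ to be $1$-periodic, with $g=0$ near $t=0$ and $g=\frac12$ near $t=\frac12$. Put $T=L(g,c_+)$. This is the image of the product torus $\{p=0\}\times c_+$ under the time-one map of the Hamiltonian $g(t)h(y)$, cut off in $\{|p|>4\}$. So $T$ is an embedded torus whose group of periods is $\Z$, and \eqref{e:range} reads $2<\lambda<3$.

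Choose disjoint closed rounded rectangles
$$
Q_1\subset(0,\tfrac12)\times(-4,4),\qquad Q_2\subset(\tfrac12,1)\times(-4,4)
$$
whose interiors cover $\operatorname{supp}g'\times[-3,3]$. The open annulus $\cA=S\setminus(Q_1\cup Q_2)$ contains $\overline{D}_+$. It meets the equator in two arcs, $\gamma_+$ through $t=0$ and $\gamma_-$ through $t=\frac12$. Each arc joins the two ends of $\cA$, and
$$
T\cap(\cA\times S')=(\gamma_+\times c_+)\cup(\gamma_-\times c_-).
$$

Identify $\cA$ symplectically with $(0,b)\times\R/\Z$. Let $H$ be a compactly supported function of the first coordinate, with slope $1$ on a subannulus containing $\overline D_+$. Its flow $\tau_s$ has two properties: $\tau_n$ is the identity on $D_+$ for $n\in\Z$, and the orbit of $z_+$ goes once around $\cA$ in unit time.

Choose a function $\zeta$ on $S'$ that equals $1$ near $c_+$ and vanishes near $c_-\cup\{y_\infty\}$. Let $\psi_s$ be the Hamiltonian flow of $H(z)\zeta(y)$ on $M_0$. It is supported in $\cA\times S'$, and
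$$
\psi_s(T)\cap(\cA\times S')=\big(\tau_s(\gamma_+)\times c_+\big)\cup(\gamma_-\times c_-).
$$
For an integer $n\ge0$, the torus $\psi_n(T)$ is therefore disjoint from $D_+\times S'$. Hence
$$
\phi_n=\psi_{-n}\circ\phi_+\in E_\lambda(M_0\setminus T),
$$
and $\phi_n$ is threaded by $F_n=\psi_{-n}(F_+)$. All the $F_n$ are homologous in $M_0$.

Let $\ell\subset T$ be the loop obtained by fixing $y$ in \eqref{e:susp}, and let $\Delta$ be a $2$-chain in $M_0$ with boundary $\ell$. The chain $\psi_n(\Delta)-\Delta$ differs by a boundary from the trace $\bigcup_{0\le s\le n}\psi_s(\ell)$, suitably oriented. So
$$
F_n\cdot\Delta-F_0\cdot\Delta=F_+\cdot\big(\psi_n(\Delta)-\Delta\big)
$$
is, up to sign, the intersection number of $F_+$ with this trace.

Only the part of $\ell$ over $\gamma_+$ moves. So this number is the degree at $z_+$ of the map $[0,n]\times\gamma_+\to\cA$ given by $(s,z)\mapsto\tau_s(z)$. Up to sign, that degree is the intersection number of $\gamma_+$ with the loop $\tau_{-s}(z_+)$, $0\le s\le n$. The loop goes $n$ times around $\cA$, and the arc joins the two ends. Thus
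\begin{equation}\label{e:n}
|F_n\cdot\Delta-F_0\cdot\Delta|=n.
\end{equation}
By Lemma~\ref{l:inv}, the balls $\phi_0,\phi_1,\phi_2,\dots$ lie in pairwise different components of $E_\lambda(M_0\setminus T)$.

\subsubsection{Negative Euler characteristic}

Let $\Sigma$ be non-orientable with $\chi(\Sigma)=-k<0$, so that $\Sigma\cong T^2\#k\RP^2$. By Weinstein's theorem there are $k$ disjoint small symplectic balls in $\Int Q_1\times S'$, each meeting $T$ exactly in its real part. We take them disjoint from $\ell$ and of rational capacity.

Blow these balls up by removing their interiors and collapsing the Hopf circles. The result is a rational manifold $M=M_0\#k\overline{\CP}^2$. The collapse identifies antipodal points on each boundary circle of the punctured torus. This gives a closed Lagrangian $L\cong\Sigma$, which is smooth because near each exceptional sphere it is the fixed set of complex conjugation. This is the real blow-up; see \cite{Ri}.

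The periods of $(M,L)$ are rational. Indeed, $[\w]$ is rational, and $H_1(L;\Q)$ is spanned by two loops of $T$ together with the cores of the $k$ cross-caps. The two loops bound chains in the complement of the balls, and these chains have integral area. Each core bounds half of an exceptional sphere.

The region $\cA\times S'$ and the loop $\ell$ are unchanged. So $\psi_s$, $\phi_n$ and $F_n$ are defined in $M$, and $F_n$ threads $\phi_n$ for $\lambda$ as in \eqref{e:range}. Since $M$ is simply connected, $\ell$ bounds a chain $\Delta$, and the proof of \eqref{e:n} applies as it stands. Lemma~\ref{l:inv} again gives infinitely many components. This completes the proof of Theorem~\ref{t:knot}. \qed

\medskip
Corollary~\ref{c:iff} now follows from Theorems~\ref{t:conn} and~\ref{t:knot}.

\subsection{Proof of Theorem \ref{t:CP2}}

We keep the notation of Section~\ref{s:torus} and fix $2<\lambda<3$. Choose $z_\infty\in\Int Q_1$ with $p>3$. The open polydisc
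$$
P=(S\setminus z_\infty)\times(S'\setminus y_\infty)
$$
contains $T$, the image of $\phi_+$, and the support of $\psi_s$ as compact subsets. In particular, the bounded domain $P\setminus T\subset\R^4$ already contains infinitely many non-isotopic balls of capacity $\lambda$.

Identify the factors of $P$ with round discs so that $z_+$ is the origin. Then $P\subset\Int B(20)\subset\CP^2$, where lines have area $20$. The group $H_2(\CP^2,T)$ is generated by a line and $H_2(P,T)$, so its periods are integers.

For small $\eta>0$, the closure of $\{\pi|z_2|^2\ge3-\eta\}$ in $\CP^2$ is a toric ball $\phi'$ of capacity $17+\eta$ that misses the three compact sets above. The line $F=\overline{\{z_1=0\}}$ misses every $\psi_n(T)$, and it meets both $\phi_+$ and $\phi'$ in a coordinate disc. Take $\eps=1$ and $(\mu_1,\mu_2)=(2,17)$. Since $F^2=1$ and $\w(F)=1+2+17$, the sphere $\psi_{-n}(F)$ threads the packing $(\phi_n,\phi')$.

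With $\Delta$ chosen in $P$, equation \eqref{e:n} holds for these spheres. By Lemma~\ref{l:inv}, the packings $(\phi_n,\phi')$, $n\ge0$, lie in pairwise different components. \qed

\section{Small tori in arbitrary manifolds}\label{s:small}

A general manifold has no threading spheres, so we use displacement energy instead. Chekanov's theorem \cite{Ch} states the following for a closed Lagrangian in a closed symplectic manifold, and any tame $J$. The displacement energy of the Lagrangian is at least the minimal area of a non-constant $J$-holomorphic sphere, or disc with boundary on the Lagrangian.

\begin{proof}[Proof of Proposition~\ref{p:small}]
Fix disjoint closed Darboux balls $U_0,U_1\subset M$ and a compatible structure $J_M$. In $U_0$ put $x_i=\pi|z_i|^2$, and for small $a>0$ let $L=\{x_1=x_2=a\}$. Take $\frac74a<\lambda<2a$, and let $\phi_j$ be the centered ball of capacity $\lambda$ in $U_j$. Let $X_j$ be the blow-up of $\phi_j(B(\frac74a))$. If $\phi_0$ and $\phi_1$ were isotopic in $M\setminus L$, then the pairs $(X_0,L)$ and $(X_1,L)$ would be symplectomorphic.

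In $X_0$ the toric region
$$
\{0\le x_1+x_2-\tfrac74a<a,\ |x_2-a|<\tfrac14a\}
$$
is the product of a disc of area $a$ and an annulus. In it, $L$ is the product of a circle enclosing area $a/4$ with the core of the annulus. A Hamiltonian on the disc, multiplied by a cutoff function of $x_2$, displaces $L$ with energy less than $a/2$.

On $X_1$ choose a compatible $J$ that equals $J_M$ outside the blown-up inner half of $U_1$. A non-constant disc on $L$ contained in $U_0$ has area at least $a$, and $U_0$ contains no non-constant sphere. A non-constant sphere in the blow-up of $U_1$ has area at least $\frac74a$. Any other non-constant sphere or disc passes through $M\setminus(U_0\cup U_1)$. By monotonicity its area is bounded below independently of $a$. So for small $a$, the displacement energy of $L$ in $X_1$ is at least $a$. The two pairs are therefore not symplectomorphic.
\end{proof}

\begin{thebibliography}{99}

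\bibitem{Bi99}
P.~Biran.
A stability property of symplectic packing.
{\em Invent. Math.}, 136:123--155, 1999.

\bibitem{BLW}
M.S.~Borman, T.-J.~Li and W.~Wu.
Spherical Lagrangians via ball packings and symplectic cutting.
{\em Selecta Math.}, 20:261--283, 2014. arXiv:1211.5952.

\bibitem{BMS}
J.~Brendel, G.~Mikhalkin and F.~Schlenk.
Symplectically knotted cubes.
Lecture abstract, Institute for Advanced Study.

\bibitem{Ca}
D.~Cant.
Hamiltonian linking and symplectic packing.
arXiv:2507.01416, 2025.

\bibitem{CPP}
P.~Chakravarthy, J.~Payette and M.~Pinsonnault.
$J$-tamed inflation via tame to compatible deformations.
arXiv:2403.19110, 2024.

\bibitem{Ch}
Yu.V.~Chekanov.
Lagrangian intersections, symplectic energy, and areas of holomorphic curves.
{\em Duke Math. J.}, 95:213--226, 1998.

\bibitem{CDR}
L.~C\^ot\'e and G.~Dimitroglou Rizell.
Linking of Lagrangian tori and embedding obstructions in symplectic 4-manifolds.
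arXiv:1909.04753, 2019.

\bibitem{DRE}
G.~Dimitroglou Rizell and J.D.~Evans.
Unlinking and unknottedness of monotone Lagrangian submanifolds.
{\em Geom. Topol.}, 18:997--1034, 2014.

\bibitem{DLW}
J.G.~Dorfmeister, T.-J.~Li and W.~Wu.
Stability and existence of surfaces in symplectic 4-manifolds with $b^+=1$.
arXiv:1407.1089, 2014.

\bibitem{EG}
Y.~Eliashberg and M.~Gromov.
Convex symplectic manifolds.
{\em Proc. Sympos. Pure Math.}, 52, Part 2:135--162, 1991.

\bibitem{Ev}
J.D.~Evans.
A Lagrangian Klein bottle you can't squeeze.
{\em J. Fixed Point Theory Appl.}, 24, 2022.

\bibitem{HO}
R.~Hind and E.~Opshtein.
Squeezing Lagrangian tori in dimension 4.
arXiv:1901.02124, 2019.

\bibitem{Le}
E.~Lerman.
Symplectic cuts.
{\em Math. Res. Lett.}, 2:247--258, 1995.

\bibitem{LL01}
T.-J.~Li and A.-K.~Liu.
Uniqueness of symplectic canonical class, surface cone and symplectic cone of 4-manifolds with $b^+=1$.
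{\em J. Differential Geom.}, 58:331--370, 2001. Numbering as in arXiv:math/0012048.

\bibitem{Mc90}
D.~McDuff.
The structure of rational and ruled symplectic 4-manifolds.
{\em J. Amer. Math. Soc.}, 3:679--712, 1990.

\bibitem{Mc98}
D.~McDuff.
From symplectic deformation to isotopy.
In {\em Topics in symplectic 4-manifolds}, pages 85--99. Int. Press, 1998.

\bibitem{Mc01}
D.~McDuff.
Symplectomorphism groups and almost complex structures.
In {\em Essays on geometry and related topics}, Monogr. Enseign. Math. 38, pages 527--556, 2001.

\bibitem{MO}
D.~McDuff and E.~Opshtein.
Nongeneric $J$-holomorphic curves and singular inflation.
{\em Algebr. Geom. Topol.}, 15:231--286, 2015.

\bibitem{MP}
D.~McDuff and L.~Polterovich.
Symplectic packings and algebraic geometry.
{\em Invent. Math.}, 115:405--434, 1994.

\bibitem{MS}
D.~McDuff and D.~Salamon.
{\em $J$-holomorphic curves and symplectic topology}. Second edition.
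Amer. Math. Soc., 2012.

\bibitem{MT}
D.~McDuff and L.~Traynor.
The 4-dimensional symplectic camel and related results.
In {\em Symplectic geometry}, London Math. Soc. Lecture Note Ser. 192, pages 169--182, 1993.

\bibitem{Ri}
A.~Rieser.
Lagrangian blow-ups, blow-downs, and applications to real packing.
{\em J. Symplectic Geom.}, 12:725--789, 2014.

\bibitem{Ta}
C.H.~Taubes.
{\em Seiberg Witten and Gromov invariants for symplectic 4-manifolds}.
Int. Press, 2000.

\bibitem{Wu}
W.~Wu.
Exact Lagrangians in $A_n$-surface singularities.
{\em Math. Ann.}, 359:153--168, 2014.

\end{thebibliography}
\end{document}
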